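\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\F}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{A characterization of universal singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universal singular set of a one-dimensional variational problem
consists of the points of the plane at which some minimizer has infinite
slope. We determine which sets arise in this way from superlinear
Lagrangians $L(x,y,p)$ that are convex in $p$ and locally Lipschitz in
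$y$. They are the countable unions of compact sets, each of which has
zero length on every Lipschitz graph and, in addition, either on every
nonincreasing curve or on every nondecreasing curve. The Lagrangian can
always be taken of class $C^\infty$ with $L_{pp}>0$, and the points of
slope $+\infty$ and of slope $-\infty$ can be prescribed separately.

We also show that a set can be realized with every prescribed
superlinear growth if and only if it is a purely unrectifiable
$F_\sigma$ set. Such sets were previously known to be contained in
universal singular sets.
\end{abstract}

\tableofcontents

\section{Introduction}

Tonelli's direct method~\cite{tonelli} gives an absolutely continuous
minimizer of
$$\F(u)=\int_a^b L(x,u(x),u'(x))\,dx$$
with prescribed boundary values when $L$ is smooth, and is superlinear
and convex in its last variable $p$. If $L_{pp}>0$, the minimizer is
smooth outside a closed null set, on which its derivative is infinite.
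For a single minimizer this description is complete. Ball and
Mizel~\cite{bm} and Davie~\cite{davie} showed that every closed null set
occurs, and Gratwick~\cite{grat-lav} showed that it occurs with any
given superlinear growth.

Ball and Nadirashvili~\cite{bn} considered all minimizers of $L$ at
once. The \emph{universal singular set} of $L$ is the set of points of
the plane at which the graph of some minimizer, for some boundary data,
has infinite slope. They proved that it is of the first category, and
Sych\"ev~\cite{sychev} proved that it has zero area. Cs\"ornyei,
Kirchheim, O'Neil, Preiss and Winter~\cite{ckopw} showed that it is an
$F_\sigma$ set which has zero length on vertical lines and on graphs of
absolutely continuous functions, although it may contain a rectifiable
set of positive length. Their main construction places any compact
purely unrectifiable set inside the universal singular set of a smooth
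Lagrangian with given growth. Gratwick~\cite{grat} extended this
covering theorem to purely unrectifiable $F_\sigma$ sets.

These results leave two gaps. The necessary conditions do not match the
sufficient ones, and the covering theorems do not say which other points
are singular. Here we close both. We show that the points of slope
$+\infty$ form an $F_\sigma$ set that has zero length on Lipschitz graphs
and on nonincreasing curves, that the mirror statement holds for slope
$-\infty$, and that there is no other restriction
(Theorem~\ref{main}). Every such pair of sets is realized exactly by a
smooth Lagrangian with $L_{pp}>0$. If the sets are purely unrectifiable,
one can also prescribe a lower bound for $L_{pp}$
(Theorem~\ref{thm.pu}). This strengthens the covering theorems
of~\cite{ckopw,grat} to equalities.

Thus we describe the sets that occur for \emph{some} superlinear growth,
and the sets that occur for \emph{every} superlinear growth. We do not
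characterize the sets that occur for one fixed growth;
see~\cite[Theorems 3.1 and 4.2]{ckopw} for partial results on that
problem.

Section~\ref{e} collects the known facts that we use. In
Section~\ref{su} we state the characterization, draw some consequences
and prove the necessary conditions, by refining arguments
of~\cite{ckopw}. The construction is in Section~\ref{ll}. As
in~\cite{ckopw}, it uses calibrations and the width functions of
Alberti, Cs\"ornyei and Preiss~\cite{acp}. The difference is that we
build a one-parameter family of calibrations which accounts for every
finite slope at every point. This gives control of all minimizers.

\subsection*{Basic notions and notations}

As in~\cite{ckopw}, a \emph{Lagrangian} is a locally bounded Borel
function $L\colon\R^3\to\R$ that is bounded from below and satisfies
$L(x,y,p)\ge\omega(p)$ for some $\omega$ with $\omega(p)/|p|\to\infty$
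as $|p|\to\infty$. In particular, for every $K$ there is $C_K$ with
\begin{equation}\label{super}
L(x,y,p)\ge K|p|-C_K .
\end{equation}
We call $L$ \emph{admissible} if it is convex in $p$ and, on each
bounded subset of $\R^3$, Lipschitz in $y$ uniformly in $(x,p)$. We call
$L$ \emph{smooth} if it is $C^\infty$ and $L_{pp}>0$. Smooth Lagrangians
are admissible.

The \emph{energy} of $u\in\AC[a,b]$ is $\F(u;a,b)=\int_a^bL(x,u,u')\,dx$,
and $u$ is a \emph{minimizer} if it has least energy among absolutely
continuous functions with its boundary values. We write $U(x)=(x,u(x))$.
The set $S^+(L)$ consists of the points $U(x_0)$, where $u$ is a
minimizer on some interval $[a,b]\ni x_0$ and $u'(x_0)=+\infty$; at an
endpoint the derivative is one-sided. The set $S^-(L)$ is defined with
$-\infty$ in place of $+\infty$, and the universal singular set is
$S(L)=S^+(L)\cup S^-(L)$.

\emph{Length} is one-dimensional Hausdorff measure, $|E|$ is the
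Lebesgue measure of $E\subset\R$, and $B(E,r)$ is the open
$r$-neighbourhood of a set or point $E$. A set is \emph{purely
unrectifiable} if it has zero length on every Lipschitz curve. A
\emph{Lipschitz graph} is a set $\{y=f(x)\}$ with $f\colon\R\to\R$
Lipschitz. A \emph{nonincreasing curve} is a set
$\{(x(t),y(t)):t\in\R\}$, where $x$ is nondecreasing, $y$ is
nonincreasing and $x(t)-y(t)=t$. Any set without two points satisfying
$x<x'$ and $y<y'$ lies on such a curve, because on this set $x+y$ is a
$1$-Lipschitz function of $x-y$. \emph{Reflection} means the map
$(x,y)\mapsto(x,-y)$, and a \emph{nondecreasing curve} is the reflection
of a nonincreasing one. Vertical and horizontal lines are curves of both
kinds. We put
\begin{align*}
\NN^+&=\{\text{sets of zero length on all Lipschitz graphs and
nonincreasing curves}\},\\
\NN^-&=\{\text{sets of zero length on all Lipschitz graphs and
nondecreasing curves}\}.
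\end{align*}

\section{Minimizers and regularity}\label{e}

We use three known results. Statements from~\cite{ckopw} are numbered as
in its arXiv version.

\begin{prp}[{\cite[Proposition 2.1, Theorems 2.2 and 2.3]{ckopw}}]\label{compact}
Let $L$ be admissible. Minimizers exist for all boundary data. Functions
of uniformly bounded energy, defined on subintervals of a bounded
interval, have equiintegrable derivatives. If such functions
$u_j\in\AC[a,b]$ converge uniformly to $u$, then $u\in\AC[a,b]$ and
$\F(u;a,b)\le\liminf\F(u_j;a,b)$.
\end{prp}

\begin{prp}[{\cite[Proposition 2.23]{ckopw}}]\label{tri}
Let $L$ be admissible and $R,N>0$. There are $M,\delta>0$ with the
following property. If $u$ is a minimizer on $[a,b]\subset[-R,R]$, with
$b-a<\delta$ and $|u|<R$, then the difference quotients of $u$ either
all lie in $[-M,M]$, or are all at least $N$, or are all at most $-N$.
\end{prp}

\begin{prp}[Tonelli; see~\cite{bm}]\label{ton}
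If $L$ is smooth and $u$ is a minimizer on $[a,b]$, then $u'$ exists
everywhere and is continuous as a map into $[-\infty,\infty]$. Where
$u'$ is finite, $u$ is smooth and solves the Euler--Lagrange equation.
\end{prp}

\section{The structure of universal singular sets}\label{su}

In this section we answer the following questions.
\begin{enumerate}
\item Which sets are universal singular sets?
\item Which sets are universal singular sets for every prescribed growth?
\item Which rectifiable sets have zero length on every universal singular
set?
\end{enumerate}
The third is essentially problem~(ii) of~\cite[Section 3]{ckopw}. The
first is answered by our main theorem.

\begin{thm}\label{main}
For sets $S^+,S^-\subset\R^2$ the following are equivalent.
\begin{enumerate}
\item There is an admissible Lagrangian with $S^+(L)=S^+$ and
$S^-(L)=S^-$.
\item There is a smooth Lagrangian with $S^+(L)=S^+$ and $S^-(L)=S^-$.
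\item Both sets are $F_\sigma$, $S^+\in\NN^+$ and $S^-\in\NN^-$.
\end{enumerate}
Consequently, a set is the universal singular set of an admissible, or
of a smooth, Lagrangian if and only if it is a countable union of
compact sets belonging to $\NN^+\cup\NN^-$.
\end{thm}

The implication (ii)$\Rightarrow$(i) is trivial, (i)$\Rightarrow$(iii)
is proved at the end of this section, and (iii)$\Rightarrow$(ii) is
Theorem~\ref{thm.general}. For the last assertion, collect the compact
sets from $\NN^+$ into $S^+$ and the others into $S^-$. Some regularity
of $L$ is needed here: by~\cite[Theorem 4.3]{ckopw}, a continuous
Lagrangian can have a residual universal singular set.

We first give the consequences, in which all Lagrangians are admissible.
It is immediate that countable unions and $F_\sigma$ subsets of
universal singular sets are universal singular sets. The other two
questions have the following answers.

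\begin{thm}\label{every}
A set $S\subset\R^2$ is a purely unrectifiable $F_\sigma$ set if and
only if for every continuous superlinear $\omega$ there is an admissible
Lagrangian $L\ge\omega$ with $S(L)=S$. In this case $L$ can be chosen
smooth.
\end{thm}

\begin{proof}
If $S$ is $F_\sigma$ and purely unrectifiable, apply
Theorem~\ref{thm.pu} with $S^+=S^-=S$ and a sufficiently large $\theta$,
and add a constant to $L$. For the converse, $S$ is $F_\sigma$ by
Theorem~\ref{main}. Moreover, by~\cite[Theorem 3.3]{ckopw}, a set that
for every superlinear $\omega$ lies in the universal singular set of
some $L\ge\omega$ is purely unrectifiable; only convex $\omega$ are
needed there.
\end{proof}

\begin{cor}\label{curves}
A Borel set $R$ of $\sigma$-finite length has zero length on every
universal singular set if and only if it is covered, up to a set of zero
length, by countably many Lipschitz graphs and vertical lines.
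\end{cor}

\begin{proof}
The condition is sufficient by Theorem~\ref{main}. Suppose it fails. We
may assume that $R$ has finite length. Remove from $R$ countably many
Lipschitz graphs and vertical lines that cover as much of its length as
possible. The remainder contains a compact set $K$ of positive length,
and $K$ has zero length on every Lipschitz graph and vertical line.

If $K\in\NN^+$, then $K$ is a universal singular set. Otherwise
$K'=K\cap\Gamma$ has positive length for some nonincreasing curve
$\Gamma$. The intersection of $\Gamma$ with a nondecreasing curve lies
in a horizontal or a vertical line. Hence $K'\in\NN^-$, and $K'$ is a
universal singular set.
\end{proof}

The splitting into two classes in Theorem~\ref{main} is a real
restriction.

\begin{prp}\label{example}
There is a compact set that has zero length on all vertical lines and
all graphs of absolutely continuous functions, but is not contained in
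the universal singular set of any admissible Lagrangian.
\end{prp}

\begin{proof}
Take an increasing homeomorphism of $[0,1]$ that maps the ternary Cantor
set to a set of positive measure. Let $\Gamma^+$ be its graph over the
Cantor set and $\Gamma^-$ the reflection of $\Gamma^+$. Then
$\Gamma^+\notin\NN^-$ and $\Gamma^-\notin\NN^+$.

We define finite unions $E_1\subset E_2\subset\cdots$ of homothetic
copies of $\Gamma^\pm$, starting with $E_1=\Gamma^+$ and $\eps_0=1$. The
set $E_k$ is a finite union of graphs of continuous functions over
compact null sets. So there is $0<\eps_k<\eps_{k-1}/2$ for which the
$x$-projection and all vertical sections of $B(E_k,3\eps_k)$ have
measure less than $1/k$. Form $E_{k+1}$ by adding finitely many copies
inside $B(E_k,\eps_k)$, so that each disc $B(z,\eps_k)$ with $z\in E_k$
contains a copy of $\Gamma^+$ and a copy of $\Gamma^-$.

The closure $E$ of $\bigcup E_k$ lies in every $B(E_k,3\eps_k)$. Its
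$x$-projection and vertical sections are therefore null, which gives the
first assertion. Every nonempty relatively open subset of $E$ contains
copies of both $\Gamma^+$ and $\Gamma^-$. By Baire's theorem, $E$ cannot
be covered by countably many compact sets from $\NN^+\cup\NN^-$.
\end{proof}

We turn to the necessary conditions. Fix an admissible $L$; after adding
a constant we may assume $L\ge0$. For $P=(a,A)$, let $E_P$ be the set of
points $z=(b,B)$ with $b>a$ such that some minimizer joining $P$ to $z$
has left derivative $+\infty$ at $b$. Put $S_\ell=\bigcup_PE_P$.

The first lemma follows the argument of~\cite[Lemma 3.5 and Theorem
3.1]{ckopw}, keeping track of the direction of the curve.

\begin{lem}\label{null}
$E_P\in\NN^+$ for every $P$.
\end{lem}

\begin{proof}
For $z$ to the right of $P$, let $V(z)$ be the least energy of a
function joining $P$ to $z$. Fix $C\ge0$ and $z=(b,B)\in E_P$, with
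corresponding minimizer $u$. We claim that
\begin{equation}\label{steep}
\frac{V(z')-V(z)}{\|z'-z\|}\to-\infty
\end{equation}
as $z'=(b',B')\to z$ within the cone $b'\ge b$, $B'-B\le C(b'-b)$.

Let $l$ be the affine function of slope $C+1$ with $l(b')=B'$, and put
$d=B-l(b)$. Then $d\ge b'-b$ and $d\ge B-B'$, so
$0<\|z'-z\|\le(C+2)d$. Since $u'_-(b)=+\infty$ and $d\to0$, there is
$t<b$ with $u(t)=l(t)$ and $b-t=o(d)$. Note that $B-u(t)\ge d$. Compare
$V(z')$ with the energy of the function equal to $u$ on $[a,t]$ and to
$l$ on $[t,b']$. If $M$ bounds $L(\cdot,\cdot,C+1)$ near $z$,
then~\eqref{super} gives
$$V(z')-V(z)\le-Kd+C_K(b-t)+M(b'-t)\le(M-K+o(1))\,d .$$
As $K$ is arbitrary, \eqref{steep} follows.

Let $\gamma$ be a Lipschitz graph parametrized by $x$, or a
nonincreasing curve parametrized by $x-y$. It is bi-Lipschitz, and there
is $C$ such that $\gamma(t')$ lies in the above cone at $\gamma(t)$
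whenever $t'>t$. Hence $V\circ\gamma$ has right derivative $-\infty$ at
each $t$ with $\gamma(t)\in E_P$. Any real function has an infinite
one-sided derivative only on a null set~\cite[Lemma 3.6]{ckopw}, so
$E_P$ has zero length on $\gamma$.
\end{proof}

A limit of minimizers with moving endpoints need not be a minimizer. The
next lemma deals with this in the manner of~\cite[Lemma 2.10]{ckopw},
while preserving the sign of the derivative.

\begin{lem}\label{closure}
If $P=(a,A)$, then $\overline{E_P}\cap\{x>a\}\subset S_\ell$.
\end{lem}

\begin{proof}
Let $z_j=(b_j,B_j)\in E_P$ converge to $z=(b,B)$, where $b>a$ and
$z_j\ne z$, and let $u_j$ be corresponding minimizers. Comparison with
affine functions bounds their energies. By Proposition~\ref{compact} we
may assume that they converge, locally uniformly on $[a,b)$, to some
$u\in\AC[a,b]$ with $u(b)=B$. By Proposition~\ref{tri}, for each $N$
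there is $\delta>0$ such that all difference quotients of $u_j$ on
$[b_j-\delta,b_j]$ are at least $N$. Hence $u'_-(b)=+\infty$.

Take $a'<b$ close to $b$ and a minimizer $w$ joining $(a',u(a')-1)$ to
$z$. If $R$ bounds the absolute values of its boundary data, comparison
with the constants $\pm R$ on the components of $\{|w|>R\}$, together
with~\eqref{super}, shows that $|w|\le R+1$ when $b-a'$ is small. So
Proposition~\ref{tri} applies to $w$ for $a'$ close enough to $b$. Since
$w(a')<w(b)$, the difference quotients of $w$ are bounded from below.

If $w'_-(b)=+\infty$, we are done. Otherwise Proposition~\ref{tri},
applied near $b$ with a large $N$, shows that $w$ is Lipschitz on some
interval $[d,b]$. We may choose $d>a'$ so that $w(d)>u(d)$. For large
$j$ there is then $c_j\in(a',d)$ with $u_j(c_j)=w(c_j)$. We may assume
that $c_j\to c$, so that $u(c)=w(c)$.

Put $t_j=b-2\|z_j-z\|$. Let $w_j$ equal $w$ up to $t_j$ and then run
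affinely to $z_j$. These affine pieces have bounded slopes, and their
lengths tend to zero. Lower semicontinuity on compact subintervals of
$(c,b)$ and the minimality of $u_j$ give
$$\F(u;c,b)\le\liminf\F(u_j;c_j,b_j)\le\lim\F(w_j;c_j,b_j)=\F(w;c,b).$$
Thus $u$ is a minimizer on $[c,b]$, and $z\in S_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (i)$\Rightarrow$(iii)]
Let $z=(b,B)\in S_\ell$, with corresponding minimizer $u$. Choose a
rational $a<b$ in the domain of $u$, a rational $A<u(a)$, and a
minimizer $v$ joining $P=(a,A)$ to $z$. On $[a,b]$ the energies of
$\min(u,v)$ and $\max(u,v)$ add up to those of $u$ and $v$. So
$\min(u,v)$ is a minimizer joining $P$ to $z$. It lies below $u$, and
hence has left derivative $+\infty$ at $b$.

Thus $S_\ell$ is the union of the sets $E_P$ with $P$ rational. It
belongs to $\NN^+$ by Lemma~\ref{null} and is $F_\sigma$ by
Lemma~\ref{closure}. The map $(x,y)\mapsto(-x,-y)$ preserves slopes and
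the class $\NN^+$, and gives the same conclusion for right derivatives.
Hence $S^+(L)$ is an $F_\sigma$ set in $\NN^+$. Reflection gives the
statement for $S^-(L)$.
\end{proof}

\section{Lagrangians with prescribed universal singular sets}\label{ll}

The results of this section are the following two theorems.

\begin{thm}\label{thm.general}
Let $S^+\in\NN^+$ and $S^-\in\NN^-$ be $F_\sigma$ sets. There is a
smooth Lagrangian $L$ with $S^\pm(L)=S^\pm$ and
$L(x,y,0)=L_p(x,y,0)=0$. Each point of $S^\pm$ is an interior point of
the graph of a minimizer that has derivative $\pm\infty$ there.
\end{thm}

\begin{thm}\label{thm.pu}
Let $S^+$ and $S^-$ be purely unrectifiable $F_\sigma$ sets, and let
$\theta\colon\R\to\R$ be continuous. Then the Lagrangian in
Theorem~\ref{thm.general} can be chosen with $L_{pp}(x,y,p)\ge\theta(p)$
on $\R^3$.
\end{thm}

If $\omega\in C^\infty(\R)$ is convex with $\omega\ge\omega(0)=0$, the
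choice $\theta=\omega''$ gives $L=\omega+F$, where $F\ge0$ is smooth,
convex in $p$, and zero for $p=0$. This is the form of the Lagrangians
in~\cite[Theorem 4.1]{ckopw}.

We first explain the idea. We construct a function $\Psi(z,\lambda)$,
$z\in\R^2$, such that the slope $\psi$ of the level curve of
$\Psi(\cdot,\lambda)$ at $z$ increases with $\lambda$. Its primitive
$\Phi$ in $\lambda$ will be a complete integral, in the sense of Jacobi,
of the Hamilton--Jacobi equation of $L$, and the level curves will be
the extremals. The energy of a curve then measures the level curves that
it crosses, as in Busemann's construction of metrics with prescribed
geodesics~\cite{busemann}.

A point is made singular by letting $\psi$ blow up there at a finite
value of $\lambda$. Along a minimizer, $\lambda$ can change only at
singular points. So a minimizer that is singular outside the prescribed
set has to keep $\lambda$ large over a definite distance, and this will
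cost too much energy. The distances come from the following lemma.

\begin{lem}\label{exhaust}
Let $S\subset\R^2$ be an $F_\sigma$ set. There are compact sets
$F_1\subset F_2\subset\cdots$ with union $S$, and positive numbers
$r_n\to0$, such that each $z\notin S$ satisfies $\dist(z,F_n)\ge r_n$
for infinitely many $n$.
\end{lem}

\begin{proof}
Write $S$ as an increasing union of compact sets $K_k$, and put
$d_k=\min(1,\dist(\cdot,K_k))$. Enumerate the pairs of integers $k\ge1$,
$m\ge0$. If $(k,m)$ is the $n$th pair, set
$$A_n=\{2^{-m-1}\le d_k\le2^{-m}\},\qquad
O_n=\{2^{-m-2}<d_k<2^{-m+1}\},$$
and $r_n=\min(2^{-m-2},1/n)$. Then $O_n$ is open and
$B(A_n,r_n)\subset O_n$. Define
$$F_n=\overline{B(0,n)}\setminus\bigcup_{i\ge n}O_i .$$
If $z\in S$, then $d_k(z)=0$ for all but finitely many $k$. So $z$ lies
in only finitely many $O_i$, and $z\in F_n$ for large $n$. If
$z\notin S$, then $d_k(z)>0$ for every $k$, so $z\in A_n$ for infinitely
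many $n$. For these $n$ we have $\dist(z,F_n)\ge r_n$; in particular
$z\notin\bigcup F_n$.
\end{proof}

Given $S$, $F_n$ and $r_n$ as in the lemma, take numbers $\Lambda_n$
with
\begin{equation}\label{Lambda}
\Lambda_1\ge2,\qquad \Lambda_{n+1}\ge\max(\Lambda_n+2,\,n/r_n).
\end{equation}
Put $\Lambda(z)=\inf\{\Lambda_n:z\in F_n\}$, which is finite exactly on
$S$, and
$$D=\{(z,\lambda)\in\R^2\times\R:\lambda<\Lambda(z)\}.$$
The complement of $D$ is the locally finite union of the closed sets
$F_n\times[\Lambda_n,\infty)$, so $D$ is open. A dot denotes
differentiation in $\lambda$. For $\Psi\in C(\R^3)\cap C^\infty(D)$ we
write
$$\Phi(z,\lambda)=\int_0^\lambda\Psi(z,\mu)\,d\mu,\qquad
\psi=-\Psi_x/\Psi_y .$$
Note that $\Phi\in C(\R^3)\cap C^\infty(D)$. We say that $\Psi$ is
\emph{adapted to $S$} if, for some such choice of $F_n,r_n,\Lambda_n$:
\begin{itemize}
\item[($\alpha$)] $\Psi=2(y\cosh\lambda-x\sinh\lambda)$ for
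$\lambda\le1$;
\item[($\beta$)] $\Psi_y>0$ and $\dot\psi>0$ on $D$;
\item[($\gamma$)] for each $z$, $\psi(z,\lambda)\to\infty$ as
$\lambda\nearrow\Lambda(z)$;
\item[($\delta$)] $\Phi_y\to\infty$ as $\psi\to\infty$, uniformly on $D$;
\item[($\eps$)] $\Phi_x+\psi\Phi_y\ge(\sinh\lambda-1)(\psi-1)$ on
$D\cap\{\lambda\ge1\}$.
\end{itemize}

\begin{lem}\label{out}
Suppose that $\Psi^+$ is adapted to $S^+$ and that $\Psi^-$ is adapted
to the reflection of $S^-$. Then there is a Lagrangian $L$ with all the
properties in Theorem~\ref{thm.general}. For $p\ge0$, the quantity
$L_{pp}(x,y,\pm p)$ is the value of $\Psi^\pm_y/\dot\psi^\pm$ at the
point $(x,\pm y,\lambda)$ where $\psi^\pm=p$.
\end{lem}

\begin{proof}
Define $\Psi=\Psi^+$ for $\lambda\ge0$, and
$\Psi(x,y,\lambda)=-\Psi^-(x,-y,-\lambda)$ for $\lambda\le0$. With the
obvious notation, ($\alpha$) shows that $\Psi$ is smooth on the open set
$$D^*=\{(x,y,\lambda):-\Lambda^-(x,-y)<\lambda<\Lambda^+(x,y)\}.$$
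Let $\Phi$ and $\psi$ correspond to this $\Psi$. By ($\beta$) and
($\gamma$), for each $(z,p)$ there is a unique $\lambda(z,p)$ with
$\psi(z,\lambda(z,p))=p$. By the implicit function theorem it is a
smooth function on $\R^3$. Since
$$\partial_\lambda(\Phi_x+p\Phi_y)=\Psi_y\,(p-\psi),$$
the maximum in
$$L(z,p):=\max_{\lambda:\,(z,\lambda)\in D^*}
\bigl(\Phi_x(z,\lambda)+p\Phi_y(z,\lambda)\bigr)$$
is attained at $\lambda(z,p)$. Hence $L\in C^\infty(\R^3)$, and
$$L_p=\Phi_y,\qquad L_{pp}=\Psi_y/\dot\psi>0,$$
with the right-hand sides evaluated at $(z,\lambda(z,p))$. As
$\lambda(z,0)=0$, we have $L=L_p=0$ for $p=0$, and so $L\ge0$. By
($\delta$), $L_p\to\pm\infty$ as $p\to\pm\infty$, uniformly in $z$. Thus
$L$ is a smooth Lagrangian.

If $u\in\AC[a,b]$ and $(U(x),\lambda)\in D^*$ for all $x\in[a,b]$, then
\begin{equation}\label{calib}
\F(u;a,b)\ge\Phi(U(b),\lambda)-\Phi(U(a),\lambda),
\end{equation}
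with equality when $u'=\psi(U,\lambda)$. In particular, solutions of
this differential equation minimize among nearby functions, and so solve
the Euler--Lagrange equation.

Exchanging $\Psi^+$ and $\Psi^-$ replaces $L$ by $L(x,-y,-p)$. It
therefore remains only to treat $S^+$, and $F_n,r_n,\Lambda_n$ now refer
to this set.

\emph{Every point of $S^+$ is singular.} Let
$z_0=(x_0,y_0)\in F_n\setminus F_{n-1}$, where $F_0=\emptyset$. Choose
$\rho>0$ so that the closed disc $\Delta$ with centre $z_0$ and radius
$2\rho$ misses $F_{n-1}$. Then $\Delta\times[0,\Lambda_n)\subset D^*$.
Let $C_0$ be twice the maximum of $|\Phi|$ on
$\Delta\times[0,\Lambda_n]$. By~\eqref{super} there is an interval
$I=[a,b]$ centred at $x_0$ such that every function of energy at most
$C_0$ on a subinterval of $I$ has graph of diameter less than $\rho$.

For $0\le\mu<\Lambda_n$, let $u_\mu$ solve $u_\mu'=\psi(U_\mu,\mu)$ with
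$u_\mu(x_0)=y_0$. As long as its graph stays in $\Delta$, its energy is
at most $C_0$, by the equality in~\eqref{calib}. Hence $u_\mu$ exists on
$I$ and its graph lies in $B(z_0,\rho)$. By Proposition~\ref{compact},
along some sequence $\mu\nearrow\Lambda_n$ the $u_\mu$ converge
uniformly to a function $u\in\AC(I)$. The continuity of $\Phi$ gives
$$\F(u;a,b)\le\Phi(U(b),\Lambda_n)-\Phi(U(a),\Lambda_n)\le C_0 .$$
Suppose that $v$ has the same boundary values as $u$ and no larger
energy. Its graph then lies in $\Delta$. Applying~\eqref{calib} to $v$
with $\lambda=\mu$ and letting $\mu\nearrow\Lambda_n$, we get
$\F(v;a,b)\ge\F(u;a,b)$. So $u$ is a minimizer.

Given $N$, use ($\gamma$) to find $\mu_0<\Lambda_n$ with
$\psi(z_0,\mu_0)>N$. By continuity and ($\beta$), we have
$\psi(z,\mu)>N$ for all $z$ near $z_0$ and all
$\mu\in[\mu_0,\Lambda_n)$. The $u_\mu$ are equicontinuous, so $u_\mu'>N$
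on a neighbourhood of $x_0$ that is independent of these $\mu$. It
follows that $u'(x_0)=+\infty$.

\emph{No other point is singular.} Suppose that $u$ is a minimizer on
$[a,b]$ with $u'(x_0)=+\infty$ and $z_0=U(x_0)\notin S^+$. We assume
$x_0<b$; if $x_0=b$, argue in the same way to the left of $x_0$. Take a
large $n$ with $\dist(z_0,F_n)\ge r_n$ and put
$\lambda=\Lambda_{n+1}-1$. Then
$B(z_0,r_n)\times\{\lambda\}\subset D^*$. Let $x_n>x_0$ be the first
point with $\|U(x_n)-z_0\|=r_n$. Since $r_n\to0$,
Proposition~\ref{ton} gives $u'\ge2$ on $[x_0,x_n]$, and hence
$u(x_n)-u(x_0)\ge r_n/2$.

We claim that $u'>\psi(U,\lambda)$ on $[x_0,x_n)$. If not, let
$\xi>x_0$ be the first point of equality. Near $\xi$, both $u$ and the
solution of $v'=\psi(x,v,\lambda)$ through $U(\xi)$ solve the
Euler--Lagrange equation, with the same initial data at $\xi$. Since $L$
is smooth, they agree near $\xi$. This contradicts the choice of $\xi$.

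Thus $\lambda(U,u')>\lambda$ almost everywhere on $[x_0,x_n]$, and
($\eps$) gives
$$\F(u;a,b)\ge(\sinh\lambda-1)\int_{x_0}^{x_n}(u'-1)\,dx
\ge\tfrac14r_n\bigl(\sinh(\Lambda_{n+1}-1)-1\bigr).$$
By~\eqref{Lambda} the right-hand side tends to infinity. The inequality
holds for infinitely many $n$, which is impossible.
\end{proof}

The geometric hypothesis enters only through the next lemma. It is a
version of the width function construction of~\cite{acp}; its purely
unrectifiable case is essentially~\cite[Lemma 4.6]{ckopw}.

\begin{lem}\label{width}
Let $K\in\NN^+$ be compact, $G\supset K$ open, $\sigma\ge0$ and
$\eps>0$. There is $w\in C_c^\infty(G)$ such that $w_y=1$ near $K$ and
$$|w|\le\eps,\qquad-\eps\le w_y\le1+\eps,\qquad w_x+\sigma w_y\le\eps .$$
If $K$ is purely unrectifiable, we can also achieve
$w_x+\sigma w_y\ge-\eps$.
\end{lem}

\begin{proof}
We use the coordinates $(x,t)$, where $t=y-\sigma x$. In them the
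operators $\partial_y$ and $\partial_x+\sigma\partial_y$ become
$\partial_t$ and $\partial_x$. Let $\GG$ be the class of nonincreasing
functions $g\colon\R\to\R$. In the purely unrectifiable case let $\GG$
instead be the class of $(2/\eps)$-Lipschitz functions. For
$E\subset\R^2$ put $E_g=\{t:(g(t),t)\in E\}$.

We first show that $|K_g|=0$ for $g\in\GG$. This is clear in the purely
unrectifiable case. In the other case $g$ is differentiable almost
everywhere. In the original coordinates the point with parameter $t$ is
$\gamma(t)=(g(t),t+\sigma g(t))$. The set $\{g'<0\}$ is a countable
union of sets on each of which $|g(t')-g(t)|\ge c|t'-t|$ for some $c>0$,
and $\gamma$ maps each of these into a Lipschitz graph. The set
$\{g'=0\}$ is a countable union of sets on each of which $t+\sigma g(t)$
is increasing, and $\gamma$ maps each of these into a nonincreasing
curve. Since $K\in\NN^+$ and $t=y-\sigma x$ is a Lipschitz function on
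the plane, $|K_g|=0$.

Next, for every $\delta>0$ there is an open set $\Omega\supset K$ with
$|\Omega_g|\le\delta$ for all $g\in\GG$. Otherwise there are
$g_m\in\GG$ for which the sets $T_m=B(K,1/m)_{g_m}$ have measure greater
than $\delta$. After truncation the $g_m$ are uniformly bounded. By the
theorem of Helly or of Arzel\`a and Ascoli, we may assume that they
converge pointwise to some $g\in\GG$. The $T_m$ lie in a bounded
interval, so $|\limsup T_m|\ge\delta$. But $\limsup T_m\subset K_g$, a
contradiction.

Fix $\zeta\in C_c^\infty(G)$ with $0\le\zeta\le1$ and $\zeta=1$ near
$K$. Choose $0<\delta\le\eps$ with
$\delta(|\zeta_x|+|\zeta_t|)\le\eps/2$, take the corresponding $\Omega$,
and define
$$v(x,t)=\sup\bigl\{|\Omega_g\cap(-\infty,t_1]|-(t_1-t):
t_1\ge t,\ g\in\GG,\ g(t_1)=x\bigr\}.$$
Clearly $0\le v\le\delta$. Let $h>0$. A pair $(t_1,g)$ allowed for
$(x,t+h)$ is allowed for $(x,t)$, so $v(x,t+h)\le v(x,t)+h$. Conversely,
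take a pair allowed for $(x,t)$. If $t_1\ge t+h$, it is allowed for
$(x,t+h)$, with value larger by $h$. If $t_1<t+h$, redefine $g$ to be
$x$ after $t_1$ and replace $t_1$ by $t+h$. The value does not decrease,
and it increases by $h$ if $\{x\}\times[t,t+h]\subset\Omega$. Thus $v$
is Lipschitz in $t$, with $0\le v_t\le1$, and $v_t=1$ on $\Omega$.

In the general case, redefining $g$ to be $x-h$ on $[t_1,\infty)$ shows
that $v(x-h,t)\ge v(x,t)$. In the purely unrectifiable case, continuing
$g$ affinely to the value $x\pm h$ at $t_1+\eps h/2$ shows that
$v(x\pm h,t)\ge v(x,t)-\eps h/2$. In both cases $v$ is measurable. If
$\tilde v$ is a mollification of $v$ at a sufficiently small scale, then
$w=\zeta\tilde v$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.general}: constructing an adapted
function}\label{constr}

By Lemma~\ref{out} it suffices to construct a function adapted to a
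given $F_\sigma$ set $S\in\NN^+$. Take $F_n$ and $r_n$ from
Lemma~\ref{exhaust}. The function will be
\begin{equation}\label{Psi}
\Psi(z,\lambda)=2(y\cosh\lambda-x\sinh\lambda)
+\sum_{j=1}^\infty c_j(\lambda)W_j(z).
\end{equation}
The level curves of $W_j$ become steeper as $j$ increases, and the
weights $c_j$ shift towards large $j$ as $\lambda$ increases.

\paragraph{The weights.}
Let $\chi\colon\R\to[0,1]$ be smooth, zero on $(-\infty,0]$, positive on
$(0,\infty)$ and equal to $1$ on $[1,\infty)$. Put
$h(t)=\int_{-\infty}^te^{t-\xi}\chi(\xi)\,d\xi$. Then $h=0$ on
$(-\infty,0]$, $h\le h'\le h+1$, and $h(t)\ge e^{t-1}-1$. The positive
numbers
$$m_j=h(4^{j/3}/2)$$
therefore grow faster than any geometric sequence.

The \emph{level} of $j\ge1$ is the integer $n=n(j)$ for which
$j/2^{n-1}$ is an odd integer. The first index of level $n$ is
$2^{n-1}$. Any other index $j$ of that level has the \emph{predecessor}
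$i=j-2^n$, which satisfies $j/3\le i\le j-2$. Choose $\Lambda_n$
satisfying~\eqref{Lambda} and $\Lambda_n\ge m_{2^{n-1}}+1$, and set
$$\tau_j=\Lambda_{n(j)}-2^{-j},\qquad
c_j(\lambda)=h\bigl(8^j(\lambda-\tau_j)\bigr).$$
Then $c_j=0$ for $\lambda\le\tau_j$, and
\begin{equation}\label{cdot}
8^jc_j\le\dot c_j\le8^j(c_j+1).
\end{equation}
Since $\tau_j>1$, condition ($\alpha$) will hold.

\paragraph{The functions $W_j$.}
Fix numbers $0<d_j\le1/2$ with $\sum d_j=\infty$. (Here $d_j=1/2$ would
do; the freedom is used in Section~\ref{growth}.) Starting from $s_1=1$,
we define $W_j$ and $s_{j+1}$ recursively, writing
$$B_j=(W_j)_y,\qquad\sigma_j=-(W_j)_x/B_j .$$
At the $j$th step choose an open set $G_j$ with
$F_{n(j)}\subset G_j\subset B(F_{n(j)},1/j)$. If $j$ has a predecessor
$i$, require also that $B_i>1$ on $G_j$; this is possible
by~\eqref{W} for the index $i$. Choose $0<\eta_j\le1/2$ so small that
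\begin{equation}\label{eta}
\eta_j(s_j+1)\sum_{k=0}^j|c_j^{(k)}(\lambda)|\le2^{-j}
\qquad\text{for }\lambda\le m_j+j .
\end{equation}
Let $w_j$ be given by Lemma~\ref{width} for $K=F_{n(j)}$, $G=G_j$,
$\sigma=s_j+d_j$ and $\eps=d_j\eta_j/2$, and put
$$W_j=w_j+\eta_j\bigl(y-(s_j+d_j)x\bigr).$$
Then $\eta_j/2\le B_j\le2$, and
$$(s_j+d_j-\sigma_j)B_j=(w_j)_x+(s_j+d_j)(w_j)_y\le d_jB_j ,$$
so $\sigma_j\ge s_j$. Also $\sigma_j$ is bounded, since $w_j$ has
compact support. Put $s_{j+1}=\max(s_j+2d_j,\sup\sigma_j)$. We have
$s_j\to\infty$ and
\begin{equation}\label{W}
0<B_j\le2,\qquad s_j\le\sigma_j\le s_{j+1},\qquad
B_j>1\text{ near }F_{n(j)} .
\end{equation}
Outside $G_j$ we have $B_j=\eta_j$ and $\sigma_j=s_j+d_j$.

\paragraph{Convergence.}
By~\eqref{eta}, $|c_jW_j|\le2^{-j}(1+|x|+|y|)$ for $\lambda\le j$.
So~\eqref{Psi} defines a continuous function on $\R^3$. Again
by~\eqref{eta}, the series $\sum c_j(W_j-w_j)$ converges locally
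uniformly with all derivatives.

The series $\sum c_jw_j$ is locally finite on $D$. Indeed, near
$(z_0,\lambda_0)\in D$ only finitely many levels contribute, because
$\Lambda_n\to\infty$. For each such level $n$, either
$\lambda_0<\Lambda_n$ or $z_0\notin F_n$. In the first case $c_j$, and
in the second case $w_j$, vanishes on a fixed neighbourhood for all
large $j$ of level $n$. Thus~\eqref{Psi} converges in $C^\infty(D)$.

Let $\Psi^j$ be the partial sum of~\eqref{Psi} that ends with $c_jW_j$,
so that $\Psi^0$ is the first term. Let $\Phi^j$ and $\psi^j$ correspond
to it, and write
$$q^j=\Psi^j_y,\quad Q^j=\Phi^j_y=\int_0^\lambda q^j,\qquad
q=\Psi_y,\quad Q=\Phi_y .$$
From now on $\lambda\ge0$. Then
\begin{equation}\label{mean}
q=2\cosh\lambda+\sum_jc_jB_j,\qquad
q\psi=2\sinh\lambda+\sum_jc_jB_j\sigma_j ,
\end{equation}
and likewise for the partial sums. In particular $q\ge q^j\ge2$, and $q$
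is nondecreasing in $\lambda$. Moreover $\psi^{j-1}$ is a weighted mean
of $\tanh\lambda,\sigma_1,\dots,\sigma_{j-1}$, so
$0\le\psi^{j-1}\le s_j\le\sigma_j$. By~\eqref{cdot} and~\eqref{W},
\begin{equation}\label{qdot}
\dot q^{j-1}\le8^{j-1}q^{j-1}+2\sum_{1\le i<j}8^i
\le\tfrac12\,8^jq^{j-1}.
\end{equation}

\paragraph{Condition ($\beta$).}
We have
$$\psi^j=(1-\vartheta)\psi^{j-1}+\vartheta\sigma_j,\qquad
\vartheta=\frac{c_jB_j}{q^{j-1}+c_jB_j}.$$
By~\eqref{cdot} and~\eqref{qdot}, $c_j/q^{j-1}$ is nondecreasing in
$\lambda$, and hence so is $\vartheta$. As $\sigma_j\ge\psi^{j-1}$, we
get $\dot\psi^j\ge(1-\vartheta)\dot\psi^{j-1}$, that is,
$q^j\dot\psi^j\ge q^{j-1}\dot\psi^{j-1}$. Therefore
$q\dot\psi\ge q^0\dot\psi^0=2/\cosh\lambda>0$ on $D$.

\paragraph{Condition ($\gamma$).}
By~\eqref{mean}, $\psi\ge s_k(1-q^{k-1}/q)$ for each $k$. So it suffices
to show that $q^{k-1}/q\to0$ as $\lambda\nearrow\Lambda(z)$.

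If $\Lambda(z)=\infty$, then~\eqref{cdot} and~\eqref{qdot} show that
$c_k/q^{k-1}\to\infty$, and $q\ge c_kB_k$. If $\Lambda(z)=\Lambda_n$,
then $q^{k-1}$ stays bounded. In this case $z\in F_n$, so $q\ge c_j$ for
every $j$ of level $n$. Since $c_j(\Lambda_n)=h(4^j)$ is unbounded in
$j$, we get $q\to\infty$.

\paragraph{Condition ($\delta$).}
Call $j$ \emph{active} at $(z,\lambda)\in D$ if $\lambda>\tau_j$ and
either $z\in G_j$ or $\lambda>m_j+j$. By~\eqref{eta},
\begin{equation}\label{inactive}
(c_j+\dot c_j)B_j\sigma_j\le2^{-j}\qquad\text{if $j$ is not active.}
\end{equation}
On the other hand,
\begin{equation}\label{active}
q\ge m_j\quad\text{and}\quad Q\ge2^{-j}m_j\qquad\text{if $j$ is active.}
\end{equation}
Since $q$ is nondecreasing in $\lambda$, to prove~\eqref{active} it is
enough to check that $q(z,\mu)\ge m_j$ for $\mu=\lambda-2^{-j}$. If
$\lambda>m_j+j$, or if $j$ is the first index of its level, then
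$\mu\ge m_j$ and $q(z,\mu)\ge2\cosh\mu\ge m_j$. Otherwise $z\in G_j$ and
$j$ has a predecessor $i$. Then $B_i(z)>1$ and
$\mu-\tau_i\ge2^{-i}-2^{1-j}\ge2^{-i-1}$, so
$$q(z,\mu)\ge c_i(\mu)\ge h(4^i/2)\ge m_j .$$

If no $j\ge k$ is active, then~\eqref{mean} and~\eqref{inactive} give
$q\psi\le s_kq+1$, so $\psi\le s_k+1$. Hence $\psi>s_k+1$ implies
$Q\ge\inf_{j\ge k}2^{-j}m_j$. This bound tends to infinity with $k$,
which proves ($\delta$).

\paragraph{Condition ($\eps$).}
Put $R^j=\Phi^j_x+\psi^jQ^j$, so that $R^0=2-2/\cosh\lambda\ge0$. Let
$f_j=\int_0^\lambda c_j$. Since $\Phi^j=\Phi^{j-1}+f_jW_j$,
$$R^j-R^{j-1}=Q^{j-1}(\psi^j-\psi^{j-1})-f_jB_j(\sigma_j-\psi^j).$$
By~\eqref{mean},
$$c_jB_j(\sigma_j-\psi^j)=q^{j-1}(\psi^j-\psi^{j-1}),$$
and both $\sigma_j-\psi^j$ and $\psi^j-\psi^{j-1}$ are nonnegative.
Integrating~\eqref{cdot} and~\eqref{qdot} gives $f_j\le8^{-j}c_j$ and
$q^{j-1}\le2+\frac128^jQ^{j-1}$. As $Q^{j-1}\ge2\sinh\lambda$, we obtain
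$$R^j-R^{j-1}\ge(Q^{j-1}-8^{-j}q^{j-1})(\psi^j-\psi^{j-1})
\ge(\sinh\lambda-1)(\psi^j-\psi^{j-1}).$$
Sum over $j$ and use $\psi^0<1<\sinh1$ to get ($\eps$). Thus $\Psi$ is
adapted to $S$, and Theorem~\ref{thm.general} is proved.\qed

\subsection{Proof of Theorem~\ref{thm.pu}: prescribing the
growth}\label{growth}

We may assume that $\theta\ge1$ is even and nondecreasing on
$[0,\infty)$. Multiplying $L$ by a positive constant does not change its
minimizers. By Lemma~\ref{out} it is therefore enough to construct, for
a purely unrectifiable $F_\sigma$ set $S$, an adapted function for which
$\theta(\psi)\dot\psi/q$ is bounded on $D\cap\{\lambda\ge0\}$.

Carry out the construction of Section~\ref{constr}, using the last
assertion of Lemma~\ref{width}. It gives $\sigma_j\le s_j+2d_j$, and so
$s_{j+1}=s_j+2d_j\le j+1$. The sequence $s_j$ is now determined in
advance by the $d_j$. Let it tend to infinity so slowly that
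$\theta(s_{j+1})\le Cj$ for some $C$ and all $j$.
Differentiating~\eqref{mean} gives
$$\frac{\theta(\psi)\dot\psi}{q}
=\frac{2\theta(\psi)(\cosh\lambda-\psi\sinh\lambda)}{q^2}
+\sum_j\frac{\theta(\psi)\,\dot c_jB_j(\sigma_j-\psi)}{q^2}.$$

The first term can be positive only if $\psi<2$, because $\psi<1$ for
$\lambda\le1$ and $\coth\lambda<2$ for $\lambda\ge1$. It is therefore at
most $\theta(2)$.

The $j$th term of the sum can be positive only if
$\psi<\sigma_j\le s_{j+1}$, and then $\theta(\psi)\le Cj$. If $j$ is not
active, this term is at most $Cj2^{-j}$ by~\eqref{inactive}. If $j$ is
active, we use $\dot c_jB_j\le8^j(q+2)\le2\cdot8^jq$ and~\eqref{active}
to bound it by $2Cj(j+1)8^j/m_j$. Altogether,
$$\frac{\theta(\psi)\dot\psi}{q}\le\theta(2)
+C\sum_{j=1}^\infty\Bigl(j2^{-j}+\frac{2j(j+1)8^j}{m_j}\Bigr)<\infty ,$$
as required.\qed

\end{document}
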